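\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{_{(1)}}
\newcommand{\II}{_{(2)}}
\newcommand{\tens}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\can}{\operatorname{can}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\Lie}{\operatorname{Lie}}

\title{HOPF ALGEBRAS THAT TWIST TO THE OCTONIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent{\bf Abstract}
Albuquerque and Majid obtained the octonions, in characteristic not 2, by twisting the group algebra of $\Z_2^3$ by a cochain. We show that every octonion algebra over every field is a twist of a commutative Hopf algebra, and we find all the Hopf algebras that occur over an algebraically closed field. In characteristic not 2 the group algebra is the only one, and the same holds for the higher Cayley algebras. In characteristic 2 there are exactly thirteen, none of them a group algebra.
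\end{quote}

\section{Introduction}

In this paper we determine the Hopf algebras from which the octonions can be obtained by twisting. If the product of a Hopf algebra $H$ over a field $k$ is modified by a 2-cochain $F$, the result $H_F$ is a quasialgebra: it need not be associative, but it is associative in a suitable tensor category. Albuquerque and Majid \cite{AM} proved that for $\chr k\ne2$ the octonions arise in this way from $H=k\Z_2^3$, and the Cayley algebra of dimension $2^n$ from $k\Z_2^n$. Later work has simplified their cochain \cite{Bas}, placed it in a series of cubic cochains \cite{MO}, and characterised the alternative division quasialgebras \cite{AEP}. In all of these $H$ is a group algebra. Among group algebras nothing more can be found for the octonions. By Elduque's classification of gradings \cite{Eld}, $\Z_2^3$ is the only possible group, and in characteristic 2 there is none.

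We first remove the restriction on the characteristic. Over any field, every Cayley algebra of dimension $2^n$ is a twist of $k(\Z_2)\tens k\Z_2^{n-1}$, where $k(\Z_2)$ is the algebra of functions on $\Z_2$. Our main result is then a classification which assumes nothing about $H$. Let $k$ be algebraically closed. If $\chr k\ne2$, the only Hopf algebra that twists to the Cayley algebra of dimension $2^n\ge8$ is $k\Z_2^n$ (Theorem~\ref{odd}). If $\chr k=2$, exactly thirteen Hopf algebras twist to the octonions (Theorem~\ref{main}). Ten are dual to the restricted enveloping algebras of the 3-dimensional restricted Lie algebras that cannot be generated by one element. The other three are dual to
\[ A_h\tens k(\Z_2^{3-h}),\qquad A_h=k[X]/(X^{2^h}),\qquad
\Delta X=X\tens1+1\tens X+X^{2^{h-1}}\tens X^{2^{h-1}}, \]
for $h=1,2,3$. The simplest of the thirteen presents the octonions as $k[\xi_1,\xi_2,\xi_3]/(\xi_1^2,\xi_2^2,\xi_3^2)$ with the product
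\begin{equation}\label{star}
x\cdot y=xy+(\del_1x)(\del_2\del_3y)+(\del_2x)(\del_1\del_3y)+(\del_3x)(\del_1\del_2y).
\end{equation}
The associative analogue, in which the coordinate algebra of a finite group scheme is twisted to a matrix algebra, is studied in \cite{Gel}.

Section~2 gives a criterion for an algebra to be a twist. Section~3 extends the cochain form of the Cayley--Dickson process in \cite{AM} to commutative Hopf algebras. In Section~4 we show that $H$ is forced to be commutative, and we settle characteristic not 2, including the octonions over fields that are not algebraically closed. Section~5 constructs the thirteen examples and Section~6 proves that there are no others. In characteristic 2 we do not classify the Hopf algebras for dimension 16 or more, nor decide which forms of the thirteen occur over a general field.

\section{Preliminaries: Twists of Hopf algebras}

Algebras are unital and finite-dimensional, but not necessarily associative. Hopf algebras are ordinary associative and coassociative ones, and we write $\Delta x=x\I\tens x\II$. A {\em cochain} on $H$ is a convolution-invertible $F:H\tens H\to k$ with $F(1,x)=F(x,1)=\eps(x)$. The algebra $H_F$ is the space $H$ with product
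\begin{equation}\label{twist}
x\cdot y=x\I y\I F(x\II,y\II).
\end{equation}
We say that $H$ {\em twists to} $B$ if $B\cong H_F$ for some cochain $F$. By \cite[Prop.~2.2]{AM}, $H_F$ is associative in the category of right comodules of the dual quasi-Hopf algebra obtained by twisting $H$. If $H$ is commutative, this category is symmetric and $H_F$ is commutative in it.

We work mostly with the left coaction, which the twist does not disturb:
\begin{equation}\label{left}
\Delta(x\cdot y)=x\I y\I\tens x\II\cdot y\II.
\end{equation}
From now on comodules are left comodules. The first lemma is a nonassociative version of the description of cleft objects as Galois objects with a normal basis \cite{DT1}.

\begin{lemma}\label{galois}
For a nonzero $H$-comodule algebra $B$, the following are equivalent:

i) $B\cong H_F$ as comodule algebras, for some cochain $F$;

ii) the map $\can:B\tens B\to H\tens B$, $x\tens y\mapsto x_{(-1)}\tens x_{(0)}\cdot y$, is bijective.

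\noindent If $H^*$ is local, they are also equivalent to:

iii) $B\cong H$ as comodules.
\end{lemma}
\begin{proof}
Clearly i) implies iii). So does ii): $\can$ is colinear for the coactions on the first factors, so $B^{\dim B}\cong H^{\dim B}$, and the Krull--Schmidt theorem applies.

Now assume iii). The coinvariants of $H$ are $k1$, so we may identify $B$ with $H$ preserving $1$. Put $F(x,y)=\eps(x\cdot y)$. Then $F$ is normalised, and applying ${\rm id}\tens\eps$ to (\ref{left}) gives (\ref{twist}). The map $\can$ is
\[ x\tens y\mapsto x\I\tens y\I F(x\II,y\II) \]
followed by the bijection $x\tens y\mapsto x\I\tens x\II y$. The displayed map is the action of $F\in H^*\tens H^*$ on a faithful module, so it is bijective exactly when $F$ is invertible. If $H^*$ is local, invertibility follows from $F(1,1)=1$.
\end{proof}

For a comodule $U$, let $M(U)$ be the space of colinear maps $U\to H_F$. The map $f\mapsto\eps\circ f$ identifies it with $U^*$.

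\begin{lemma}\label{mult}
The map $M(U)\tens M(U')\to M(U\tens U')$ sending $f\tens f'$ to $u\tens u'\mapsto f(u)\cdot f'(u')$ is bijective.
\end{lemma}
\begin{proof}
Under this identification it is the transpose of $u\tens u'\mapsto F(u_{(-1)},u'_{(-1)})\,u_{(0)}\tens u'_{(0)}$, which is invertible because $F$ is.
\end{proof}

If $H$ is commutative, it is the coordinate algebra ${\cal O}(\Gamma)$ of a finite group scheme $\Gamma$, and we write $A=H^*=k\Gamma$. Using the antipode, $H$-comodule algebras are the same as $A$-module algebras, or algebras on which $\Gamma$ acts by automorphisms. Condition iii) then says that $B$ is free of rank one over $A$. Condition ii) says that $x\tens y\mapsto((a_ix)\cdot y)_i$ is bijective, where $\{a_i\}$ is a basis of $A$.

Finally we recall the Cayley algebras. Start from $K=k[p]/(p^2-p-\kappa)$, where $1+4\kappa\ne0$, with the involution $\sigma p=1-p$. The double of $(B,\sigma)$ with parameter $\alpha\ne0$ is $B\oplus\ell B$ with
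\begin{equation}\label{CD}
(x+\ell y)\cdot(z+\ell w)=x\cdot z+\alpha\,w\cdot\sigma y+\ell(\sigma x\cdot w+z\cdot y),\qquad\sigma(x+\ell y)=\sigma x-\ell y.
\end{equation}
A {\em Cayley algebra} of dimension $2^n$ is the result of $n-1$ doublings of some $K$. For $\chr k\ne2$ these are the usual ones. In every characteristic those of dimension 8 are exactly the octonion algebras. They are alternative, and there is only one over an algebraically closed field \cite[Ch.~1]{SV}.

The following standard facts hold in any Cayley algebra, by induction from (\ref{CD}). The trace $t(x)=x+\sigma x$ and the norm $\nu(x)=x\cdot\sigma x$ are scalars. The form $t(x\cdot y)$ is symmetric and nondegenerate, and $t$ vanishes on the associators $(x,y,z)=(x\cdot y)\cdot z-x\cdot(y\cdot z)$. The polar form $b(x,y)=t(x)t(y)-t(x\cdot y)$ of $\nu$ is nondegenerate, and
\begin{equation}\label{quad}
x\cdot x=t(x)x-\nu(x)1,\qquad x\cdot y+y\cdot x=t(x)y+t(y)x-b(x,y)1.
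\end{equation}

\section{Cayley algebras over any field}

In this section $k$ is arbitrary. The doubling step is modelled on \cite[Prop.~4.1]{AM}, which is the case of a group algebra with a diagonal involution.

\begin{propos}\label{double}
Let $H$ be commutative and let $\sigma$ be a colinear involution of $H_F$. Write $\bar H=H\tens k\Z_2=H\oplus\ell H$, where $\ell$ generates $\Z_2$, and for $x,y\in H$ put
\[ \bar F(x,y)=F(x,y),\quad \bar F(x,\ell y)=F(\sigma x,y),\quad \bar F(\ell x,y)=F(y,x),\quad \bar F(\ell x,\ell y)=\alpha F(y,\sigma x). \]
Then $\bar F$ is a cochain, $\bar H_{\bar F}$ is the double of $H_F$, and its involution is colinear.
\end{propos}
\begin{proof}
Colinearity gives $\sigma x=x\I s(x\II)$ with $s=\eps\circ\sigma$, and $s$ is invertible in $H^*$ since $\sigma^2={\rm id}$. The algebra $\bar H^*\tens\bar H^*$ is a product of four copies of $H^*\tens H^*$. The components of $\bar F$ are $F$, $F(s\tens1)$, $F_{21}$ and $\alpha F_{21}(s\tens1)$, where $F_{21}(x,y)=F(y,x)$. All four are invertible, and $\bar F$ is clearly normalised. Since $H$ is commutative and $\sigma$ is colinear, (\ref{twist}) gives
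\[ x\cdot\ell y=\ell(\sigma x\cdot y),\qquad \ell x\cdot y=\ell(y\cdot x),\qquad \ell x\cdot\ell y=\alpha\,y\cdot\sigma x, \]
which is (\ref{CD}). The new involution is colinear on each of the two summands.
\end{proof}

\begin{theorem}\label{exist}
Over any field $k$, the Hopf algebra $k(\Z_2)\tens k\Z_2^{n-1}$ twists to every Cayley algebra of dimension $2^n$. In particular, every octonion algebra is a commutative and associative algebra in a symmetric tensor category obtained by twisting.
\end{theorem}
\begin{proof}
Let $H=k(\Z_2)$, let $\tau$ be the generator of $\Z_2\subset H^*$, and put
\[ F=1\tens1+\kappa(1-\tau)\tens(1-\tau). \]
Its inverse is $1\tens1-\kappa(1+4\kappa)^{-1}(1-\tau)\tens(1-\tau)$. If $p$ is the delta function at the identity, then $p\cdot p=p+\kappa$. So $H_F=K$, and $\sigma$ is translation by $\tau$, which is colinear. Now apply Proposition~\ref{double} $n-1$ times.
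\end{proof}

For $\chr k\ne2$ we have $k(\Z_2)\cong k\Z_2$, and we recover the theorem of \cite{AM}.

\section{More about the Hopf algebra $H$}

We now ask what is forced on $H$ when $H_F$ is a Cayley algebra. Dimension 4 must be excluded, since Sweedler's noncommutative Hopf algebra twists to $M_2(k)$ \cite{DT2}. From dimension 8 on, it is the failure of associativity that restricts $H$.

\begin{lemma}\label{assoc}
In a Cayley algebra of dimension at least 8 the associators span $\ker t$.
\end{lemma}
\begin{proof}
Write the algebra as $B\oplus\ell B$ with $\dim B\ge4$. We claim that an element $c$ commuting with all of $B$ is a scalar. In characteristic 2, (\ref{quad}) gives $t(c)x+t(x)c\in k1$ for all $x\in B$. This forces $t(c)=0$, and then $x=p$ gives the claim. In other characteristics write $B=B'\oplus\ell'B'$ and $c=x+\ell'y$. Commuting with $\ell'$ makes $x,y$ fixed by $\sigma$, hence scalar, and commuting with $p$ gives $y=0$.

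Since $t([x,y]\cdot c)=t(x\cdot[y,c])$, the orthogonal complement of $[B,B]$ in $B$ is therefore $k1$. So $[B,B]$ is the trace-zero subspace $B_0$ of $B$. For $x,y,z\in B$, (\ref{CD}) gives
\[ (x,\ell y,\ell)=\alpha[\sigma y,x],\qquad (x,y,\ell z)=\ell\big((\sigma y\cdot\sigma x)\cdot z-\sigma x\cdot(\sigma y\cdot z)\big). \]
The first of these span $B_0$, and the second with $z=1$ span $\ell B_0$. In the second, the coefficient of $\ell$ has trace $t([\sigma y,\sigma x]\cdot z)$, which is not always zero. So the span of the associators contains $B_0\oplus\ell B=\ker t$.
\end{proof}

\begin{propos}\label{comm}
If $H_F$ is a Cayley algebra of dimension at least 8, then $t$ and $\sigma$ are colinear and $H$ is commutative.
\end{propos}
\begin{proof}
The associator is a colinear map by (\ref{left}), so $\ker t$ is a subcomodule by Lemma~\ref{assoc}. Hence there is a grouplike $g\in H$ with $x\I t(x\II)=t(x)g$ for all $x$. We show that $g=1$. If $\chr k\ne2$, take $x=1$.

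Suppose that $\chr k=2$ and $g\ne1$. We have $g\cdot g=F(g,g)g^2$ with $F(g,g)\ne0$. Distinct grouplikes are linearly independent, so (\ref{quad}) gives $g^2=1$ and $t(g)=0$. Put $t'(x)=t(g\cdot x)$. Then $x\I t'(x\II)=t'(x)1$, and
\[ g\cdot x+x\cdot g=t(x)g+t'(x)1. \]
Apply $\Delta$ to this identity, and use the identity again to eliminate $x\II\cdot g$. The result is
\[ (gx\I+x\I g)\tens g\cdot x\II=(1+g)\tens\big(t(x)g+t'(x)1\big). \]
The map $x\mapsto g\cdot x=gx\I F(g,x\II)$ is bijective. Therefore $V=\ker t\cap\ker t'$ is exactly the set of $x$ with $gx\I\tens x\II=x\I g\tens x\II$. By (\ref{left}) this set is closed under the product of $H_F$, so $t(V\cdot V)=0$. But a nondegenerate form in dimension at least 8 has no totally isotropic subspace of codimension at most 2. Hence $g=1$.

Thus $t$ is colinear, and so is $\sigma x=t(x)1-x$. From $y\cdot x=\sigma(\sigma x\cdot\sigma y)$ we get $\Delta(y\cdot x)=x\I y\I\tens y\II\cdot x\II$. Comparing with (\ref{left}) and applying ${\rm id}\tens\eps$,
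\[ (x\I y\I-y\I x\I)F(y\II,x\II)=0. \]
Convolution with the inverse of $F_{21}$ gives $xy=yx$.
\end{proof}

So $H={\cal O}(\Gamma)$, and $\Gamma$ preserves $t$, $\nu$ and $b$. The following bound on its representations will be used in every characteristic.

\begin{lemma}\label{forms}
In the situation of Proposition~\ref{comm}, let $U$ be a nontrivial irreducible representation of $\Gamma$, of dimension $d$. Then the invariant quadratic forms on $U$ form a space of dimension at least $d$. In particular, every character of $\Gamma$ has order at most 2.
\end{lemma}
\begin{proof}
Let $\Sigma\subset U\tens U$ be the span of the tensors $u\tens u$. It is a subrepresentation, and its dual is the space of quadratic forms on $U$. For $f\in M(U)$ we have $t\circ f=0$, since $U$ is irreducible and nontrivial. So $f(u)\cdot f(u)\in k1$ by (\ref{quad}).

By Lemma~\ref{mult}, the tensors $f\tens f$ therefore span a subspace of $M(U\tens U)$, of dimension $d(d+1)/2$, whose elements map $\Sigma$ into $k1$. Restriction to $\Sigma$ sends this subspace to invariant quadratic forms. The kernel lies in $M((U\tens U)/\Sigma)$, which has dimension $d(d-1)/2$.
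\end{proof}

\begin{theorem}\label{odd}
Let $k$ be algebraically closed with $\chr k\ne2$, and let $n\ge3$. A Hopf algebra $H$ twists to a Cayley algebra of dimension $2^n$ if and only if $H\cong k\Z_2^n$.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{exist}. For the other, $t$ is an integral on $H$ with $t(1)=2\ne0$, so $H$ is cosemisimple. By Schur's lemma an irreducible representation has at most one invariant quadratic form up to scalars. By Lemma~\ref{forms}, every irreducible representation is then a character of order at most 2. So $H$ is spanned by grouplikes of order at most 2.
\end{proof}

For the octonions, descent extends this to all fields of characteristic not 2. Let $\mathbb O$ be the result of doubling $k$ three times with $\alpha=-1$, with its standard basis $e_x$, $x\in\Z_2^3$. Let $W$ be the finite group of automorphisms of $\mathbb O$ that permute the elements $\pm e_x$. Its action on the labels $x$ gives a homomorphism $W\to GL_3(\mathbb F_2)$.

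\begin{corol}
Let $\chr k\ne2$ and let $k_s$ be a separable closure. Then $H$ twists to some octonion algebra if and only if $H\tens k_s\cong k_s\Z_2^3$ and the action ${\rm Gal}(k_s/k)\to GL_3(\mathbb F_2)$ on the grouplikes lifts to a continuous homomorphism into $W$.
\end{corol}
\begin{proof}
Let $H_F$ be an octonion algebra. By Theorem~\ref{odd}, $H^*$ is \'etale and $H\tens k_s\cong k_s\Z_2^3$. The grouplikes are mutually orthogonal in $H_F\tens k_s$ and have nonzero norm. Rescale three generators to norm 1. Doubling along them identifies $H_F\tens k_s$ with $\mathbb O\tens k_s$ as graded algebras. The $\pm e_x$ are the homogeneous elements of norm 1, so the Galois group permutes them, and this gives the lift.

Conversely, a lift defines a semilinear Galois action on $\mathbb O\tens k_s$ compatible with the coaction of $H\tens k_s$. Its fixed points form an octonion algebra which is an $H$-comodule algebra. The map $\can$ is bijective because it is so over $k_s$, and Lemma~\ref{galois} applies.
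\end{proof}

\section{New quasialgebra structures in characteristic 2}

From now on $k$ is algebraically closed of characteristic 2, and $C$ is the octonion algebra. We use Zorn's basis $p,q,u_i,v_i$ ($i=1,2,3$), with $p+q=1$. Throughout, $\{i,j,l\}=\{1,2,3\}$. The nonzero products of basis elements are
\begin{gather*}
p\cdot p=p,\quad q\cdot q=q,\quad p\cdot u_i=u_i\cdot q=u_i,\quad q\cdot v_i=v_i\cdot p=v_i,\\
u_i\cdot v_i=p,\quad v_i\cdot u_i=q,\quad u_i\cdot u_j=v_l,\quad v_i\cdot v_j=u_l.
\end{gather*}
A matrix $M\in\mathfrak{sl}_3$ acts as a derivation of $C$: by $M$ on the $u_i$, by its transpose on the $v_i$, and by zero on $p,q$. Define further operators by the following values, all other basis elements being sent to zero:
\[ \del_ip=\del_iq=u_i,\qquad \del_iu_j=v_l,\qquad \del_iv_i=1,\qquad Z_iv_i=u_i. \]
For $s\in k$, the map $1+s\del_i+s^2Z_i$ is one of the standard root automorphisms of $C$ (see \cite[\S1.3]{LZ}). Comparing coefficients of $s$ and $s^2$ shows that $\del_i$ is a derivation and that, with $Z=Z_1$,
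\begin{equation}\label{Z}
Z(x\cdot y)=Zx\cdot y+x\cdot Zy+\del_1x\cdot\del_1y.
\end{equation}
For $m\in k^3$ put $\del_m=\sum m_i\del_i$. Then $\del_m^2=0$ and $[M,\del_m]=\del_{Mm}$, so
\begin{equation}\label{affine}
[M+\del_m,\,M'+\del_{m'}]=[M,M']+\del_{Mm'+M'm},\qquad (M+\del_m)^2=M^2+\del_{Mm}.
\end{equation}

\begin{example}\label{moyal}
The Hopf algebra $H=k[\xi_1,\xi_2,\xi_3]/(\xi_1^2,\xi_2^2,\xi_3^2)$, with the $\xi_i$ primitive, twists to $C$. The product is (\ref{star}).
\end{example}
\begin{proof}
Identify $1,v_i,u_i,p$ with $1,\xi_i,\xi_j\xi_l,\xi_1\xi_2\xi_3$. The derivations $\del_i$ become the partial derivatives, so $C\cong H$ as comodules. Since $H^*$ is local, Lemma~\ref{galois} applies, with $F(x,y)=\eps(x\cdot y)$. The only nonzero values of $F$ on this basis are $F(1,1)=1$ and $F(v_i,u_i)=\eps(q)=1$. This gives (\ref{star}).
\end{proof}

We obtain nine more examples by deforming this one. Call a restricted Lie algebra {\em monogenic} if it is generated by one element. In the table, each Lie algebra has a basis $z,e,f$, unlisted brackets and squares of basis elements are zero, and $\beta,\gamma\in\{0,1\}$. The last three columns will be used in Proposition~\ref{ten}. There $E_{ij}$ are matrix units, $J=E_{11}+E_{22}$ and $P=E_{22}+E_{33}$.
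\[
\begin{array}{c|l|ccc}
 & \text{relations} & M_1 & M_2 & M_3\\ \hline
{\rm I} & z^{[2]}=\gamma z,\ \ e^{[2]}=\beta z\quad(\beta\gamma=0) & \gamma J & \beta E_{12}+\gamma E_{21} & 0\\
{\rm II} & [f,e]=z,\ \ z^{[2]}=\gamma z & \gamma J & \gamma E_{21} & E_{12}\\
{\rm III} & [f,e]=e,\ \ f^{[2]}=f,\ \ z^{[2]}=\gamma z,\ \ e^{[2]}=\beta z & \gamma J & \beta E_{12}+\gamma E_{21} & P\\
{\rm IV} & [f,e]=e,\ \ [f,z]=z,\ \ f^{[2]}=f & E_{13} & 0 & P
\end{array}
\]
The next lemma can be read off from the classification in \cite[Thm.~1.4]{NWW}. We include a short proof.

\begin{lemma}\label{lie}
The 3-dimensional restricted Lie algebras over $k$ that are not monogenic are, up to isomorphism, the $3+2+4+1=10$ algebras of the table.
\end{lemma}
\begin{proof}
An abelian $L$ is the direct sum of a torus and of cyclic pieces on which squaring is nilpotent. It is monogenic exactly when there is at most one such piece. The remaining abelian cases form type I. A nonabelian $L$ is never monogenic.

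Let $L$ be nonabelian with nonzero centre. The centre is a line $kz$, and we can arrange $z^{[2]}=\gamma z$. If $L/kz$ is abelian, squaring is a $kz$-valued quadratic form which is nondegenerate on a complement of $kz$. An isotropic basis of the complement gives type II. Otherwise choose $e,f$ with $[f,e]=e\ne0$. Then $e^{[2]}$ and $f^{[2]}+f$ are central. Rescaling $e$ and adding a multiple of $z$ to $f$ gives type III.

Finally let the centre be zero. Then $L$ is not nilpotent, so it contains some $f=f^{[2]}\ne0$. Let $L=L_0\oplus L_1$ be the eigenspace decomposition of ${\rm ad}\,f$. If $L_1$ were a line, $L_0$ would be abelian and the kernel of its action on $L_1$ would be central. So $L_0=kf$, and $L_1$ has a basis $e,z$, with $[e,z]=\mu f$. The element $e^{[2]}$ commutes with $f$, so it acts on $L_1$ as a scalar. It also sends $z$ to $\mu e$. Hence $\mu=0$. As the centre is zero, the bracket determines the squares, and we have type IV.

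The four types differ as Lie algebras. Within a type, $\gamma=1$ exactly when the centre contains a nonzero torus. The value of $\beta$ is detected by whether squaring is nonzero and nilpotent in type I, and by whether it is nonzero on $[L,L]$ in type III.
\end{proof}

\begin{propos}\label{ten}
For each $L$ in the table, the dual $u(L)^*$ of the restricted enveloping algebra twists to $C$.
\end{propos}
\begin{proof}
The matrices in the table have trace zero. By (\ref{affine}), the derivations
\[ z=M_1+\del_1,\qquad e=M_2+\del_2,\qquad f=M_3+\del_3 \]
satisfy the relations in their row. For example, in type III we have $e^2=\beta\gamma J+\beta\del_1=\beta z$ and $[f,e]=[P,M_2]+\del_2=e$. Also by (\ref{affine}), the relations persist when all the $\del_i$ are multiplied by the same nonzero scalar.

Put $D_i(\lambda)=\del_i+\lambda M_i$. For $\lambda\ne0$, the derivations $\lambda^{-1}D_i(\lambda)$ thus make $C$ a $u(L)$-module algebra. By the Poincar\'e--Birkhoff--Witt theorem, condition ii) of Lemma~\ref{galois} says that
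\[ C\tens C\to C^8,\qquad x\tens y\mapsto\Big(\big(D_1(\lambda)^{s_1}D_2(\lambda)^{s_2}D_3(\lambda)^{s_3}x\big)\cdot y\Big)_{s\in\{0,1\}^3} \]
is bijective. The determinant of this map is a polynomial in $\lambda$, and it is nonzero at $\lambda=0$ by Example~\ref{moyal}. Since $k$ is infinite, it is nonzero at some $\lambda\ne0$.
\end{proof}

The remaining examples use the Hopf algebras $A_h$ of the introduction. Note that $A_1=k\Z_2$, with $X=1+\tau$. For $h\ge2$ the element $X^{2^{h-1}}$ is primitive, which makes the coproduct coassociative.

\begin{propos}\label{three}
For $h=1,2,3$, the Hopf algebra $H_h=A_h^*\tens k\Z_2^{3-h}$ twists to $C$.
\end{propos}
\begin{proof}
The case $h=1$ is Theorem~\ref{exist}.

For $h=3$ let $X=Z+\del_2+E_{32}$. It acts on $C$ as a single Jordan block,
\[ p\mapsto u_2\mapsto u_3\mapsto v_1\mapsto u_1\mapsto v_3\mapsto v_2\mapsto1\mapsto0, \]
from which we read off $X^4=\del_1$. Since $X-Z$ is a derivation, (\ref{Z}) gives
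\[ X(x\cdot y)=Xx\cdot y+x\cdot Xy+X^4x\cdot X^4y. \]
So $C$ is an $A_3$-module algebra which is free of rank one. As $A_3$ is local, Lemma~\ref{galois} applies.

For $h=2$ take the quaternion subalgebra $Q$ spanned by $p,q,u_1,v_1$. It is preserved by $Z$ and $\del_1$. On $Q$ let $X=Z+[v_1,\ \ ]$. Then $X$ acts by $p\mapsto v_1\mapsto u_1\mapsto1\mapsto0$, and $X^2=\del_1$. The same argument shows that $A_2^*$ twists to $Q$. The involution is colinear because $t\circ X=0$ and $X1=0$. Now apply Proposition~\ref{double}.
\end{proof}

\section{Classification in characteristic 2}

It remains to show that there are no other examples. Suppose that $H_F=C$. By Proposition~\ref{comm}, $H={\cal O}(\Gamma)$ for a group scheme $\Gamma$ of order 8, and $C$ is free of rank one over $A=k\Gamma$. Hence $C$ is free over the algebra of every subgroup.

We use the following standard facts about finite group schemes over $k$ \cite{Mil,Wat}.
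\begin{itemize}
\item $\Gamma$ has {\em height one} if all elements of the augmentation ideal of ${\cal O}(\Gamma)$ have square zero. Equivalently, $k\Gamma=u(\Lie\Gamma)$. A group generated by subgroups of height one has height one.
\item If all irreducible representations of $\Gamma$ have dimension 1, then $\Gamma=\Gamma_u\rtimes T$ with $\Gamma_u$ unipotent and $T$ diagonalisable. A nontrivial unipotent group has nontrivial centre.
\item If $\Gamma$ is connected, then ${\cal O}(\Gamma)\cong k[c_1,\dots,c_s]/(c_1^{2^{e_1}},\dots,c_s^{2^{e_s}})$.
\end{itemize}

\begin{lemma}\label{mono}
If $\Gamma$ has height one, then $\Lie\Gamma$ is not monogenic.
\end{lemma}
\begin{proof}
Otherwise $A=k[D]$ for a derivation $D$, and $C$ is spanned by the vectors $D^ix$ for some $x$. Invariance of $\nu$ gives $b(Dy,y)=0$ and $b(Dy,y')=b(y,Dy')$, and $b(y,y)=2\nu(y)=0$. So $b(D^ix,D^jx)=b(D^{i+j}x,x)$ vanishes whether $i+j$ is odd or even. This contradicts the nondegeneracy of $b$.
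\end{proof}

\begin{lemma}\label{trig}
If $\Gamma$ does not have height one, then $\Gamma=\Gamma_u\rtimes T$ with $\Gamma_u$ unipotent and $T$ a power of $\mu_2$. Moreover, $\Gamma$ has a normal subgroup $N\cong\Z_2$ or $\alpha_2$ which is central in $\Gamma_u$.
\end{lemma}
\begin{proof}
An irreducible representation $U$ of dimension $d>1$ requires a group of order at least $d^2+1$. So if there is one, then $d=2$ and $U$ is faithful. By Lemma~\ref{forms}, the invariant quadratic forms then have dimension at least 2, inside the 3-dimensional space of all quadratic forms on $U$. The squares of linear forms also form a 2-dimensional subspace.

If all squares are invariant, the matrix coefficients of $U$ satisfy $c_{ij}^2=\delta_{ij}$, so $\Gamma$ has height one. If not, $\Gamma$ preserves a nonzero square and also a form $\eta_1\eta_2$, with $\eta_1,\eta_2$ independent linear forms. The stabiliser of $\eta_1\eta_2$ is $\mathbb G_m\rtimes\Z_2$, and the stabiliser in $\mathbb G_m$ of a nonzero square is $\mu_2$. Then $\Gamma$ has order at most 4. Both cases are impossible.

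So all irreducible representations are characters, of order at most 2 by Lemma~\ref{forms}. This gives the decomposition, and $\Gamma_u\ne1$ because $T$ has height one. If the centre of $\Gamma_u$ is \'etale, the connected group $T$ acts trivially on it, and any subgroup of order 2 will serve as $N$. Otherwise take a $T$-eigenvector in the Lie algebra of the centre. It is nilpotent, and the last nonzero one among its iterated squares spans the Lie algebra of a suitable $N\cong\alpha_2$.
\end{proof}

For such an $N$ write $kN=k[D]/(D^2)$, where $D$ is primitive if $N=\alpha_2$ and $D=1+\tau$ if $N=\Z_2$. Since $C$ is free over $kN$, the invariants of $N$ are
\[ R=\ker D=DC. \]
This subalgebra of $C$ is the twist of the Hopf subalgebra ${\cal O}(\Gamma/N)$ by the restriction of $F$. In particular it is free of rank one over $k[\Gamma/N]$.

\begin{lemma}\label{quot}
We have $t(R)=0$ and $b(R,R)=0$, and $\Gamma/N$ has height one.
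\end{lemma}
\begin{proof}
By invariance, $t(Dx)=0$ and $b(Dx,Dy)=b(x,D^2y)=0$. By (\ref{quad}), $R$ is then commutative and all its squares are scalars. A commutative alternative algebra satisfies $3(x,y,z)=0$, so $R$ is associative. Consequently the bijection
\[ \can:R\tens R\to{\cal O}(\Gamma/N)\tens R \]
is an isomorphism of commutative associative algebras. All squares on the left are scalars, so the same is true in ${\cal O}(\Gamma/N)$.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be algebraically closed of characteristic 2. A Hopf algebra $H$ twists to the octonions if and only if it is isomorphic to one of the following:

i) $u(L)^*$, where $L$ is a 3-dimensional restricted Lie algebra which is not monogenic;

ii) $H_h=A_h^*\tens k\Z_2^{3-h}$, where $h=1,2,3$.

\noindent There are exactly thirteen such Hopf algebras up to isomorphism.
\end{theorem}
\begin{proof}
They all occur, by Lemma~\ref{lie} and Propositions~\ref{ten} and~\ref{three}. The ten in i) are distinct, since $L$ is the space of primitive elements of $u(L)$. The three in ii) have different numbers of grouplikes. They differ from those in i) because they do not have height one: the functional on $A_h$ that takes the coefficient of $X^{2^{h-1}}$ has nonzero square.

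Conversely, let $H_F=C$. If $\Gamma$ has height one, Lemma~\ref{mono} puts us in case i). Assume that it does not, and take $N$ as in Lemma~\ref{trig}.

{\em Suppose that $N=\Z_2$.} Then $N$ is central, and Lemma~\ref{quot} gives $\Gamma=\Gamma^0\times N$ with $\Gamma^0$ connected. The invariants of $\Gamma^0$ in $C$ form the regular representation of $N$, so they contain an $x$ with $\tau x=x+1$. Applying $\tau$ to $x\cdot x=t(x)x+\nu(x)1$ gives $t(x)=1$. Hence the trivial $\Gamma^0$-module $kx$ is a direct summand of the free module $C$, and $k\Gamma^0$ is semisimple. Its simple modules are characters of order at most 2, so $\Gamma^0=\mu_2^2$. Thus $H\cong H_1$.

{\em Suppose that $N=\alpha_2$.} Now $\Gamma$ is connected. The subgroup $\Gamma_u$ does not have height one, since otherwise $\Gamma$ would. So it has order 4 or 8. Put $A_u=k\Gamma_u$ and
\[ \bar A=A_u/A_uD=k[\Gamma_u/N], \]
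and write a bar for images in $\bar A$. The algebra $\bar A$ is a local restricted enveloping algebra, and $R$ is a free $\bar A$-module. The primitive elements of $A_u$ with zero image in $\bar A$ are the multiples of $D$.

Write ${\cal O}(\Gamma_u)=k[c_1,\dots,c_s]/(c_i^{2^{e_i}})$ with $e_1\ge2$. If the order is 4, then $s=1$, and we choose $c_1$ to be a $T$-eigenvector. Let $D',X\in A_u$ take the coefficients of $c_1$ and of $c_1^2$ in the monomial basis. Then $D'$ is primitive and
\[ \Delta X=X\tens1+1\tens X+D'\tens D'. \]
In particular $X(f^2)=D'(f)^2$. By Lemma~\ref{quot}, $D'$ therefore vanishes on ${\cal O}(\Gamma_u/N)$, and after rescaling $D$ we have $D'=D$. It follows that $\bar X$ is primitive. It is nonzero, because squares in ${\cal O}(\Gamma_u)$ are $N$-invariant and $X(c_1^2)=1$. Since $D$ is central in $A_u$ and $D^2=0$, the elements $X^2$ and $X^4$ are primitive.

Choose $w\in C$ with $Dw=1$. For $a$ in the augmentation ideal $A_u^+$ we have $Daw=a1=0$, so $aw\in R$. Hence $b(ay,w)=b(y,(Sa)w)=0$ for $y\in R$, where $S$ is the antipode. In other words, $b(\bar A^+R,w)=0$.

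Put $r=Xw\in R$. Applying $X$ to $w\cdot w=t(w)w+\nu(w)1$ gives
\[ r\cdot w+w\cdot r+1=t(w)r. \]
Since $t(r)=0$, (\ref{quad}) turns this into $b(r,w)=1$. Therefore
\begin{equation}\label{gen}
r\notin\bar A^+R.
\end{equation}

If $\Gamma_u$ has order 4, then $\bar A=k[\bar X]/(\bar X^2)$, and so $X^2=\theta D$ for some $\theta\in k$. Thus $\bar Xr=X^2w=\theta1$. On the free module $R$ the kernel of $\bar X$ is $\bar XR$, so (\ref{gen}) forces $\theta\ne0$. The group $T=\mu_2$ acts on $D$ by a character $\chi$ and on $X$ by $\chi^2=1$. From $X^2=\theta D$ we get $\chi=1$. So $T$ fixes $c_1$, and $\Gamma=\Gamma_u\times\mu_2$.

If $\Gamma_u$ has order 8, then $R$ is free of rank one over $\bar A$. By (\ref{gen}), the map $a\mapsto ar$ is an isomorphism $\bar A\to R$, and it carries the socle of $\bar A$ onto $k1$. Suppose that $\bar X^2=0$. Then $X^2\in kD$, so $\bar Xr=X^2w\in k1$ and $\bar X$ lies in the socle. This contradicts the Poincar\'e--Birkhoff--Witt theorem, since $\bar Y\bar X\ne0$ for any primitive $\bar Y$ independent of $\bar X$. So $\bar X^2\ne0$. As $\bar X$ is nilpotent, $\bar X$ and $\bar X^2$ are a basis of the primitive elements, and $\bar A=k[\bar X]/(\bar X^4)$. Hence $X^4=\theta D$, where $\theta1=X^4w=\bar X^3r\ne0$.

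In both cases, with $d=\dim\bar A\in\{2,4\}$, we have $X^d=\theta D$ and $\theta\ne0$. The elements $X^iD^j$ with $i<d$, $j<2$ span $A_u$, so $A_u=k[X]/(X^{2d})$. Replacing $(X,D)$ by $(\lambda^2X,\lambda D)$ preserves the formula for $\Delta X$ and multiplies $\theta$ by $\lambda^{2d-1}$. So we may take $\theta=1$. Then $A_u=A_2$ or $A_3$, and $H\cong H_2$ or $H_3$ respectively.
\end{proof}

Over an arbitrary field of characteristic 2, it follows that a Hopf algebra which twists to an octonion algebra becomes one of these thirteen over the algebraic closure. The group algebra $k\Z_2^3$ is not among them. It is $u(L)^*$ for a 3-dimensional torus $L$, and a torus is monogenic.

\end{document}
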